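\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rt}{{\mathord{|}}}
\newcommand{\vt}{{\mathord{\curlyvee}}}
\newcommand{\under}{\backslash}
\newcommand{\Gd}{G^{\mathrm{dif}}}
\newcommand{\Gr}{G^{\rho}}
\newcommand{\Ga}{G^{\alpha}}
\newcommand{\Ha}{\mathcal{H}^{\alpha}}
\newcommand{\Hanc}{\mathcal{H}^{\alpha,\mathrm{nc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\em Proof.\/}}{\hfill$\Box$\par\vspace{.2cm}}
\numberwithin{equation}{section}

\begin{document}

\title{Group law of the QED charge Hopf algebra on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frabetti proved that the Hopf algebra $\Ha$ on planar binary trees, which
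renormalizes the electric charge, represents a group $\Ga$ of tree-expanded
diffeomorphisms $\alpha_f$. We give a short and self-contained proof of this
theorem. The subgroup property follows from the explicit law
$\alpha_f\circ\alpha_g=\alpha_{g+f\circ\alpha_g}$. The identification with
$\Ha$ follows because the recursion defining the coproduct, once written on
generating series, is the recursion defining the powers of a tree-expanded
series. The same computation gives the closed formula for the non-commutative
coproduct.
\end{abstract}


\section*{Introduction}

In \cite{BFren,BFtree}, C.~Brouder and A.~Frabetti encoded the charge
renormalization of quantum electrodynamics in a commutative Hopf algebra $\Ha$,
whose coproduct is defined by a recursion on planar binary trees. The main
theorem of \cite{Frabetti} realizes the characters of $\Ha$ as formal
diffeomorphisms expanded over trees.

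To state it, let $Y$ be the set of trees and $\vt$ the tree with one vertex.
For a commutative algebra $A$, the series $f=\sum_{t\in Y}f_t\,x^t$ with
$f_t\in A$ form a space $A[[Y]]$. It carries two products, {\em over\/} ($/$)
and {\em under\/} ($\under$), and the series without constant term can be
composed. Write $x=x^{\vt}$ and set
\begin{align*}
\Ga(A)=\big\{\alpha_f=(1-x\under f)^{-1}/x,\quad f\in A[[Y]]\big\},
\end{align*}
where the inverse refers to the over product.
\bigskip

\noindent{\bf Theorem} \cite[Section 4.3]{Frabetti}.
{\em The set $\Ga(A)$ is a group under composition, and the map
$\chi\mapsto\sum_{t\in Y}\chi(t)\,x^{t/\vt}$ is an isomorphism from the
convolution group $\Hom_{Alg}(\Ha,A)$ onto $\Ga(A)$, natural in $A$.}
\bigskip

This result is recalled in \cite{CF,FM}, and the only proof known to us is
the original one. That proof works on the coefficients. For each of the two
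assertions it sorts the operadic decompositions of a given tree into cases,
and it passes through an auxiliary Hopf algebra and an auxiliary coaction.

Here we compute with whole series, and no decomposition has to be enumerated.
Everything comes from the rule (\ref{rule}) for the powers of a series of the
form $g/x$. This rule gives the group law in one line
(Theorem~\ref{subgroup}), and it is also the recursion defining $\Ha$,
transposed (Lemma~\ref{key}). We take only definitions from the literature.
\bigskip

Several ingredients have precedents. The facts of Section~\ref{diffeos} are
known, and are reproved for completeness. They are in \cite{Frabetti}, and they
reflect J.-L.~Loday's description of the free duplicial algebra \cite{Loday}
and the construction of groups from operads by F.~Chapoton \cite{Chapoton} and
P.~van~der~Laan \cite{vdL}. Lemma~\ref{points} is also in \cite{Frabetti}.
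Chapoton and Frabetti \cite[Section 3]{CF} compose particular tree-expanded
series by comparing their functional equations, and we apply this technique
to a general element of $\Ga$. Generating series are used in \cite{BFK} to
handle the non-commutative Fa\`a di Bruno coproduct. Finally, the transposition
in Lemma~\ref{key} is close in spirit to \cite{BFM}, where the dual of the
non-commutative lift of $\Ha$ is described by braces and recursive products.
\bigskip

\noindent{\bf Notations.}
Algebras are associative and unital over $\Q$, and are commutative only when
we say so. From now on {\em the over product is written by juxtaposition\/},
for trees as well as for series, and $f^{-1}$ is the inverse for this product.

\tableofcontents


\section{Composition of tree-expanded series}
\label{diffeos}

In this section we fix the definitions and construct the groups which
contain $\Ga(A)$.

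\subsection{Products and powers of tree-expanded series}

The set $Y$ contains the root tree $\rt$, and any other tree is, in a unique
way, the grafting $s\vee t$ of two trees on a new vertex. The order $|t|$
counts the vertices of $t$, and $\vt=\rt\vee\rt$. The over and under products
are defined by
\begin{align*}
u\,\rt=u,\quad u\,(s\vee t)=(us)\vee t,
\qquad\qquad
\rt\under u=u,\quad (s\vee t)\under u=s\vee(t\under u).
\end{align*}
They graft $u$ on the left-most and on the right-most leaf respectively. Thus
they are associative with unit $\rt$, and $(su)\under t=s(u\under t)$ if
$u\neq\rt$. Setting $V(t)=\vt\under t$, we have
\begin{align}
\label{vee}
s\vee t=(s\,\vt)\under t=s\,V(t).
\end{align}
In particular, $Y$ with the over product is the free monoid on the trees
$V(t)$.

Let $A$ be any algebra. The products extend to $A[[Y]]$ by
$fg=\sum f_sg_t\,x^{st}$ and $f\under g=\sum f_sg_t\,x^{s\under t}$, with unit
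$1=x^{\rt}$. A series with constant term $1$ is invertible, by the geometric
series. We set $x=x^{\vt}$ and $V(f)=x\under f$, so that (\ref{vee}) becomes
\begin{align}
\label{vee-series}
(fx)\under g=f\,V(g)=\sum_{s,t\in Y}f_s\,g_t\ x^{s\vee t}.
\end{align}

For a series $\psi$ without constant term, the {\em powers\/} of $\psi$ and
the {\em composition\/} by $\psi$ are defined by
\begin{align}
\label{powers}
\psi^{\rt}=1,\qquad
\psi^{s\vee t}=(\psi^s\psi)\under\psi^t=\psi^s(\psi\under\psi^t),\qquad
f\circ\psi=\sum_{t\in Y}f_t\,\psi^t.
\end{align}
The last sum is finite in each order, since $\psi^t$ has no term of order less
than $|t|$. This is the composition of \cite{Frabetti}. Indeed, by iterating
(\ref{vee}), a tree $t$ of order $n$ is written as a product of $n$ copies of
$\vt$. The operadic composite $\mu_t(s_1,\dots,s_n)$ is defined by replacing
them, from left to right, with $s_1,\dots,s_n\neq\rt$. Hence
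\begin{align}
\label{mu}
\psi^t=\sum_{s_1,\dots,s_n\neq\rt}\psi_{s_1}\cdots\psi_{s_n}\
x^{\mu_t(s_1,\dots,s_n)},
\end{align}
with the convention $\mu_{\rt}(\,)=\rt$.

From (\ref{vee-series}) and (\ref{powers}) we get the rule on which the proof
is based:
\begin{align}
\label{rule}
\psi^{s\vee t}=\psi^s\,g\,V(\psi^t)\qquad\mbox{if}\quad\psi=gx.
\end{align}

\subsection{Groups of tree-expanded diffeomorphisms}

Let $\Gd_Y(A)$ be the set of series $x+(\mbox{terms of order}\geq2)$, and let
$\Gr_Y(A)$ be the subset of the series $gx$ with $g_{\rt}=1$.

\begin{lemma}
\label{substitution}
Let $A$ be commutative. For any $\psi\in\Gd_Y(A)$, the map
$f\mapsto f\circ\psi$ is a linear bijection of $A[[Y]]$ which preserves $1$
and both products. The set $\Gd_Y(A)$ is a group under composition, with unit
$x$, and $\Gr_Y(A)$ is a subgroup.
\end{lemma}

\begin{proof}
Since $\psi^t=x^t+(\mbox{terms of higher order})$, the map is unitriangular,
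hence bijective. It preserves the products because, by induction on the tree
$s\vee t$,
\begin{align*}
\psi^{u(s\vee t)}=\psi^{us}(\psi\under\psi^t)=\psi^u\,\psi^{s\vee t},
\qquad
\psi^{(s\vee t)\under u}=(\psi^s\psi)\under\psi^{t\under u}
=\psi^{s\vee t}\under\psi^u.
\end{align*}
It follows that $\varphi^t\circ\psi=(\varphi\circ\psi)^t$ for
$\varphi\in\Gd_Y(A)$, and therefore
$(f\circ\varphi)\circ\psi=f\circ(\varphi\circ\psi)$. The map does not change
the terms of order $0$ and $1$. So $\Gd_Y(A)$ is a monoid with unit $x$, and it
contains the solution $\varphi$ of $\varphi\circ\psi=x$. A monoid where every
element has a left inverse is a group.

Finally, for $\psi=gx$ we have $(fx)\circ\psi=(f\circ\psi)\,g\,x$. Thus
$\Gr_Y(A)$ is stable under composition, and it contains the inverse of $\psi$,
obtained by solving $f\circ\psi=g^{-1}$.
\end{proof}


\section{Charge group and charge Hopf algebra}

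In this section we prove the two assertions of the theorem, and then deduce
the closed formula for the coproduct.

\subsection{Group law of $\Ga$}

In the present notation, $\alpha_f=\tilde f\,x$ with
$\tilde f=(1-V(f))^{-1}$. The map $f\mapsto\alpha_f$ is injective, because $V$
and the right multiplication by $x$ are injective.

\begin{theorem}
\label{subgroup}
Let $A$ be commutative. For any $f,g\in A[[Y]]$ we have
\begin{align}
\label{law}
\alpha_f\circ\alpha_g=\alpha_{g+f\circ\alpha_g},
\end{align}
and $\Ga(A)$ is a subgroup of $\Gr_Y(A)$.
\end{theorem}

\begin{proof}
Set $h=f\circ\alpha_g$. The rule (\ref{rule}) with $s=\rt$ gives
$V(f)\circ\alpha_g=\tilde g\,V(h)$. Since the composition by $\alpha_g$
preserves the over product, we obtain
\begin{align*}
\alpha_f\circ\alpha_g
=\big(1-\tilde g\,V(h)\big)^{-1}\tilde g\,x
=\big(\tilde g^{-1}-V(h)\big)^{-1}x
=\big(1-V(g+h)\big)^{-1}x.
\end{align*}
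This is (\ref{law}). The unit is $\alpha_0=x$. By Lemma~\ref{substitution}
there is a series $f$ such that $f\circ\alpha_g=-g$, and then $\alpha_f$ is
the inverse of $\alpha_g$.
\end{proof}

\noindent{\bf Example.}
The map $x^t\mapsto x^{|t|}$ turns both products into the multiplication of
usual series, and $\circ$ into their composition. For usual series we have
$\alpha_f(x)=x/(1-xf(x))$, which is an arbitrary formal diffeomorphism tangent
to the identity. Then $1/\alpha_f(x)=1/x-f(x)$, and the law (\ref{law}) reads
\begin{align*}
\frac{1}{\alpha_f(\alpha_g(x))}=\frac1x-g(x)-f(\alpha_g(x)).
\end{align*}

\subsection{Characters of the Hopf algebra $\Ha$}

We recall the definition given in \cite[Section 4]{BFtree}. Let $\Hanc=\Q Y$
be the span of the trees with the over product, that is, the free algebra on
the trees $V(w)$, with unit $1=\rt$. An algebra morphism $\Delta$ and a linear
map $\delta$, both from $\Hanc$ to $\Hanc\otimes\Hanc$, are defined
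recursively by $\delta(1)=1\otimes1$ and
\begin{align}
\label{BF}
\begin{split}
\Delta(V(w))&=1\otimes V(w)+(V\otimes\Id)\,\delta(w),\\
\delta(v\vee w)&=\Delta(v)\cdot(V\otimes\Id)\,\delta(w).
\end{split}
\end{align}
Then $\Ha=\Q[V(w),\,w\in Y]$ is the abelian quotient of $\Hanc$. Its coproduct
$\Delta^{\alpha}$ is induced by $\Delta$, and its counit vanishes on the
generators. Note that the recursion has to be run in $\Hanc$, because $V$ does
not descend to the quotient.

To any algebra morphism $\chi:\Hanc\longrightarrow A$ we attach the series
\begin{align*}
f_\chi=\sum_{w\in Y}\chi(V(w))\,x^w,\qquad
g_\chi=\sum_{u\in Y}\chi(u)\,x^u,\qquad
\psi_\chi=g_\chi\,x.
\end{align*}
If $A$ is commutative, these morphisms are the same as the morphisms
$\Ha\longrightarrow A$.

\begin{lemma}
\label{points}
We have $g_\chi=(1-V(f_\chi))^{-1}$. If $A$ is commutative, the map
$\chi\mapsto\psi_\chi$ is a bijection from $\Hom_{Alg}(\Ha,A)$ onto $\Ga(A)$.
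\end{lemma}

\begin{proof}
Since $\chi(v\vee w)=\chi(v)\,\chi(V(w))$, Eq.~(\ref{vee-series}) gives
$g_\chi=1+g_\chi V(f_\chi)$. This is the first assertion, and it shows that
$\psi_\chi=\alpha_{f_\chi}$. The map $\chi\mapsto f_\chi$ is a bijection onto
$A[[Y]]$, because the $V(w)$ are free generators, and $f\mapsto\alpha_f$ is a
bijection onto $\Ga(A)$.
\end{proof}

Now collect the terms of $\Delta$ and $\delta$ according to their left factor,
\begin{align*}
\Delta(u)=\sum_{t\in Y}t\otimes\Delta_t(u),\qquad
\delta(u)=\sum_{t\in Y}t\otimes\delta_t(u),
\end{align*}
and form, for each tree $t$, the generating series
\begin{align*}
D_t=\sum_{u\in Y}\chi(\Delta_t(u))\,x^u,\qquad
E_t=\sum_{u\in Y}\chi(\delta_t(u))\,x^u.
\end{align*}

\begin{lemma}
\label{key}
For any algebra $A$, any algebra morphism $\chi:\Hanc\longrightarrow A$ and
any tree $t$, we have $E_t=\psi_\chi^t$ and $D_t=\psi_\chi^t\,g_\chi$.
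\end{lemma}

\begin{proof}
Multiplying the first equation of (\ref{BF}) on the left by $\Delta(v)$, we
get $\Delta(v\vee w)=\delta(v\vee w)+\Delta(v)(1\otimes V(w))$. In components,
this relation and the second equation of (\ref{BF}) say that
\begin{gather*}
\Delta_t(v\vee w)=\delta_t(v\vee w)+\Delta_t(v)\,V(w),\\
\delta_{\rt}(v\vee w)=0,\qquad
\delta_{s\vee t}(v\vee w)=\Delta_s(v)\,\delta_t(w).
\end{gather*}
Apply $\chi$, multiply by $x^{v\vee w}$ and sum over $v,w$, using
(\ref{vee-series}). The constant terms are given by
$\Delta(1)=\delta(1)=1\otimes1$, and we find
\begin{align*}
D_t=E_t+D_t\,V(f_\chi),\qquad E_{\rt}=1,\qquad E_{s\vee t}=D_s\,V(E_t).
\end{align*}
By Lemma~\ref{points}, the first equation means that $D_t=E_t\,g_\chi$. The
last one then becomes $E_{s\vee t}=E_s\,g_\chi\,V(E_t)$. This is the recursion
(\ref{rule}) for the powers of $\psi_\chi$, with the same initial value.
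Therefore $E_t=\psi_\chi^t$.
\end{proof}

\begin{theorem}
\label{represented}
For any commutative algebra $A$, the map $\chi\mapsto\psi_\chi$ is an
isomorphism of groups $\Hom_{Alg}(\Ha,A)\cong\Ga(A)$, natural in $A$. In other
words, $\Ha$ represents $\Ga$.
\end{theorem}

\begin{proof}
The map is natural by construction, it sends the counit to $x$, and it is
bijective by Lemma~\ref{points}. The convolution of two characters is
$(\xi*\chi)(u)=\sum_t\xi(t)\,\chi(\Delta_t(u))$. Hence, by Lemmas~\ref{key}
and~\ref{substitution},
\begin{align*}
\psi_{\xi*\chi}
=\sum_{t\in Y}\xi(t)\,D_t\,x
=\sum_{t\in Y}\xi(t)\,\psi_\chi^t\,\psi_\chi
=(g_\xi\,x)\circ\psi_\chi
=\psi_\xi\circ\psi_\chi.
\end{align*}
\end{proof}

The coassociativity of $\Delta^{\alpha}$ and the existence of an antipode,
established in \cite{BFtree}, were not used. By Yoneda's lemma, they follow
again from the above computation and Theorem~\ref{subgroup}.
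\bigskip

To conclude, since Lemma~\ref{key} allows non-commutative coefficients, it
also contains the non-recursive formula obtained at the end of
\cite{Frabetti}.

\begin{corollary}
In $\Hanc$, and therefore in $\Ha$, the coproduct of a generator is
\begin{align*}
\Delta(V(u))=1\otimes V(u)+
\sum_{\substack{t,\,s_1,\dots,s_{|t|}\in Y\\
u=\mu_t(s_1\vt,\dots,s_{|t|}\vt)}}
V(t)\otimes s_1\cdots s_{|t|}.
\end{align*}
The tree $t=\rt$ contributes only for $u=\rt$, and gives the term
$\vt\otimes1$.
\end{corollary}

\begin{proof}
Take $A=\Hanc$ and $\chi=\Id$, so that $\psi_\chi=\sum_{s\in Y}s\,x^{s\vt}$.
By Lemma~\ref{key}, $\delta_t(u)$ is the coefficient of $x^u$ in
$\psi_\chi^t$, which is given by (\ref{mu}). It remains to insert this value
in the first equation of (\ref{BF}).
\end{proof}


\end{document}
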